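# Scaling law for the sensitive boundary condition dependence of noise-sustained structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scaling law is proved for the boundary condition dependence (BCD) of a nonlinear, convectively unstable lattice with noise of strength $\sigma$. The boundary values for which the fluctuation grows to a small amplitude $\delta$ fill a set of length $(\sigma/\delta)^{\gamma+o(1)}$. The exponent $\gamma$ is determined exactly by the entropy of the spatial map and the gains at two frequencies, and it can be much smaller than the uncertainty exponent of the basin boundary. At strong coupling the oscillation is shown to survive infinitely far downstream, with a fractal BCD. For the period-4 lattice of Fujimoto and Kaneko, the downstream amplitude integrated over the boundary value scales as $\sigma^{0.327\ldots}$, although this spatial map has no transient chaos.

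---

In an open flow, a state can be stable at every fixed position and still amplify the disturbances that it carries along. Such a state is called convectively unstable, in contrast to an absolutely stable (AS) state, which damps them. Weak noise can then maintain a large oscillation, known as noise-sustained structure (NSS) [1].

This amplification has been measured by co-moving Lyapunov exponents [2], by a spatial Lyapunov exponent [3] and, for uniform states, by the norm of a transfer function [4]. All of these describe the linearized dynamics.

Fujimoto and Kaneko found that the formation of NSS depends on the upstream boundary value [5], and that this dependence can be sensitive [6]. They attributed the sensitivity to a fractal basin boundary of the map that generates the steady pattern. Their evidence was numerical and their explanation heuristic. We know of no work that proves the effect or determines how many boundary values produce NSS. If noise acted only as an error in the boundary value, the uncertainty exponent [7] would give a fraction $\sigma^{1-D}$, where $D$ is the dimension of the basin boundary. In this letter we obtain the actual exponent for the full nonlinear lattice, and we prove that a fractal BCD occurs.

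The model is the one-way coupled map lattice of Ref. [6],

$$x_n^i=(1-\epsilon)f(x_{n-1}^i)+\epsilon f(x_{n-1}^{i-1})+\sigma\xi_n^i,\qquad i\ge1, \tag{1}$$

with $0<\epsilon<1$ and a fixed boundary value $x^0$ in a compact interval $I$. The $\xi_n^i$ are independent, identically distributed and bounded, with mean 0 and variance 1. The map $f$ is $C^2$, it sends $I$ into itself, and $f,f',f''$ are bounded [8]. The steady pattern without noise is $x_*^i=g^i(x^0)$, where the spatial map [9] is defined by

$$g(x)=(1-\epsilon)f(g(x))+\epsilon f(x).$$

We introduce two local gains,

$$\psi_\pm(x)=\log\frac{\epsilon|f'(x)|}{1\mp(1-\epsilon)f'(g(x))}. \tag{2}$$

Here $\psi_+=\log|g'|$ belongs to a static disturbance, and $\psi_-$ to one that alternates in time. The setting of Ref. [6] is made precise by three assumptions.

(H1) $\kappa=(1-\epsilon)\sup|f'|<1$. Then $g$ is well defined, and Eq. (1) has a unique stationary solution.

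(H2) The map $g$ has an attracting cycle of period $L\ge2$. The set $K$ of points of $I$ that are not attracted lies in the interior of $I$, and $g$ is uniformly expanding on $K$.

(H3) The cycle is AS: the sums of $\psi_+$ and of $\psi_-$ over it are both negative (possibly $-\infty$).

The *phase* of an attracted point $x$ is $\lim_k g^{kL}(x)$. The root mean square (RMS) fluctuation of $x_n^i$ about its average is denoted by $R_i(x^0)$. Time and ensemble averages agree, since the solution is a stationary function of independent noise.

For an ergodic invariant measure $\mu$ on $K$, let $h(\mu)$ be its entropy and let $\lambda_\pm(\mu)=\int\psi_\pm\,d\mu$. The exponent is

$$\gamma=\inf_\mu\frac{\lambda_+(\mu)-h(\mu)}{\max\{\lambda_+(\mu),\lambda_-(\mu)\}}. \tag{3}$$

By Bowen's formula [10], the dimension of $K$ is $D=\max_\mu h/\lambda_+<1$. Hence $0<\gamma\le1-D$. We prove three statements, in which $|\cdot|$ of a set denotes its length.

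**(I)** *Assume (H1)–(H3). For every $\nu>0$ there are $C,\delta_0>0$ such that, whenever $0<\sigma\le\delta\le\delta_0$,*

$$C^{-1}(\sigma/\delta)^{\gamma+\nu}\le\big|\{x^0:\sup_iR_i\ge\delta\}\big|\le C(\sigma/\delta)^{\gamma-\nu}. \tag{4}$$

*For each $x^0\notin K$, $\sup_iR_i=O(\sigma)$.*

**(II)** *Let $f$ itself satisfy (H2), and let each of its non-attracted points be a limit of points of two different phases. Then there are $\epsilon_0<1$ and $c>0$ with the following property. For each $\epsilon\in(\epsilon_0,1)$, (H1)–(H3) hold, and for small $\sigma$ the set*

$$\{x^0:\liminf_{i\to\infty}R_i\ge c\}$$

*contains $K$ and has length $\sigma^{\gamma+o(1)}$.*

**(III)** *Let $f(x)=1-1.8x^2$ and $\epsilon=0.9108$, as in Fig. 4 of Ref. [6]. At the downstream site $M=\lceil b\log(1/\sigma)\rceil$, for any fixed $b\ge4$,*

$$\int_{-1}^1R_M(x^0)\,dx^0=\sigma^{\gamma+o(1)},\qquad\gamma=0.327\ldots. \tag{5}$$

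Tail exponents of the type (3) go back to Kesten's work on random products [11]. Keller obtained them from the topological pressure for skew products with one-dimensional fibres [12], and our moment estimate follows that approach. Large deviations have also been applied to linear disordered chains [13]. The additional difficulty here is that each site passes on a whole random time series, whose frequencies are mixed by the nonlinearity.

Throughout, $C$ and $c$ denote positive constants independent of $\sigma$, $x^0$ and the site numbers. We put $y_n^i=x_n^i-x_*^i$ and $z_i=\sup_n|y_n^i|$. By (H1),

$$z_i\le C(z_{i-1}+\sigma). \tag{6}$$

Choose $\theta\in(\kappa,1)$ and $B\ge1$ with $\kappa+\sup|f'|/B\le\theta$. Induction on time shows that a unit change of $x_m^j$ alters $x_n^i$ by at most

$$B^{i-j}\theta^{n-m}. \tag{7}$$

We fix an integer $\ell$ with $B\theta^\ell\le1/2$.

First, we determine the linear amplification along an arbitrary steady pattern. With $a_k=(1-\epsilon)f'(x_*^k)$, the transfer function from site $j$ to site $i$ is

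$$H_{ji}(\omega)=\prod_{k=j+1}^i\frac{\epsilon f'(x_*^{k-1})}{e^{\mathrm i\omega}-a_k}.$$

Its moduli at $\omega=0$ and $\omega=\pi$ are $G_{ji}^\pm=\exp\sum_{k=j}^{i-1}\psi_\pm(x_*^k)$. As a function of $u=\cos\omega$,

$$\frac{d^2}{du^2}\log|H_{ji}|=\sum_{k=j+1}^i\frac{2a_k^2}{(1+a_k^2-2a_ku)^2}\ge0. \tag{8}$$

The maximum is therefore attained at an end point:

$$\Gamma_{ji}\equiv\max_\omega|H_{ji}|=\max\{G_{ji}^+,G_{ji}^-\}. \tag{9}$$

Note that the maximum is taken after the sum over sites. The criterion of Ref. [6] instead adds exponents that are maximized site by site. Doing so in Eq. (9) would overestimate the gain whenever the $a_k$ change sign.

Let $\phi_{ji}(n)$ be the linear response of site $i$ to a unit kick at site $j$. Its Fourier transform is $H_{ji}/(1-a_je^{-\mathrm i\omega})$. With $m=i-j+1$, the logarithmic derivative of this function is at most $Cm$ in modulus. The Cauchy–Schwarz inequality and Parseval's identity then give

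$$\sum_n|\phi_{ji}(n)|\le CA_{ji},\qquad A_{ji}\equiv(i-j+1)\Gamma_{ji}. \tag{10}$$

The same bound holds for the kernel of $H_{ji}$.

Suppose that the pattern stays near $K$, so that $|f'|\ge c$. Then the sum in Eq. (8) is at least $c(m-1)$, and $|H_{ji}|\le C\Gamma_{ji}e^{-cm\sin^2\omega}$. The first derivative in $u$ is at most $Cm$ in modulus, so $|H_{ji}|\ge\Gamma_{ji}e^{-Cm(\omega-\omega_0)^2}$ around the maximizing frequency $\omega_0$. Integration over $\omega$ yields

$$\sum_n\phi_{ji}(n)^2\asymp m^{-1/2}\Gamma_{ji}^2,\qquad\max_n|\phi_{ji}(n)|\le Cm^{-1/2}\Gamma_{ji}, \tag{11}$$

where $\asymp$ means equality up to bounded factors.

We now prove the upper bound in Eq. (4). Take a small open trapping neighborhood of the cycle, and let $U$ be the set of points of $I$ that have not entered it after a large fixed number of steps. Then $U$ is a small neighborhood of $K$, and an orbit that leaves $U$ never returns. Put $U_k=\{x\in I:g^k(x)\in U\}$. By (H3), $\Gamma_{0m}$ decays exponentially in $m$, uniformly for $x^0\notin U$.

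Two standard properties of expanding maps are used [10]. Along an orbit in $U$, the inverse branch of $g^m$ exists on an interval of fixed radius, contracts exponentially, and has bounded distortion of $G^\pm_{0m}$. Also, since distinct preimages of a point form a separated set, the variational principle bounds the exponential growth rate of

$$Z_m^\pm(t)=\sup_{x'\in U}\ \sum_{x\in I:\,g^m(x)=x'}\frac{G_{0m}^\pm(x)^t}{|(g^m)'(x)|}$$

by the pressure $\sup_\mu(h-\lambda_++t\lambda_\pm)$. For $0<t<\gamma$, this pressure is at most $-(\gamma-t)\inf_\mu\lambda_+<0$.

Over a block of $m$ sites, Eqs. (6) and (10) and Taylor's formula give

$$z_{j+m}\le Cm\Gamma_{j,j+m}\,z_j+C_m(z_j^2+\sigma), \tag{12}$$

with $C$ independent of $m$. Put $W(x)=2Cm\Gamma_{0m}(x)$. Given $t<\gamma$, fix $m$ so large that $W\ge2$ on $U_m$, $W\le1/2$ outside $U$, and

$$\vartheta\equiv(2Cm)^t\,[Z_m^+(t)+Z_m^-(t)]<1.$$

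As long as $z_j$ is below a small constant $\delta_1$, the quadratic term in Eq. (12) can be absorbed. Each block then adds at most $C_m\sigma$ to $z_j$ after multiplying it by at most $W(x_*^j)$ if $x_*^j\in U_m$, or by at most $1/2$ if $x_*^j\notin U$. At most one block is of neither kind, and its multiplier is bounded. Consequently,

$$\sup_iz_i\le C\sigma\,\Xi(x^0),\qquad\Xi=1+\sum_{k\ge1}\mathbf 1_{U_{km}}(x^0)\prod_{l=0}^{k-1}W(x_*^{lm}). \tag{13}$$

This follows by induction if $C\sigma\Xi\le\delta_1$. Otherwise it holds with a larger $C$, because the $z_i$ are bounded.

Since $t<1$, the $t$-th power of a sum is at most the sum of the $t$-th powers. Changing variables block by block, we find

$$\int_I\Xi^t\,dx^0\le|I|\sum_{k\ge0}\vartheta^k<\infty.$$

As $R_i$ obeys the same bound (13), Markov's inequality gives the upper bound in Eq. (4). We also obtain $\int\sup_iR_i\,dx^0\le C\sigma^t$, which is the upper bound in Eq. (5). For $x^0\notin K$ the sum $\Xi$ is finite, so $\sup_iR_i=O(\sigma)$.

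For the lower bounds, the linear approximation must be justified up to an amplitude independent of $\sigma$. We allow a deterministic forcing $\bar\xi$, which will be zero except in the proof of (III). Let $\bar y$ be the solution with $\xi$ replaced by $\bar\xi$, and suppose $|\bar y_n^j|\le\bar\rho_j$. Let $Y$ be the linear response to $\sigma(\xi-\bar\xi)$. Assume that the steady pattern stays near $K$ up to site $N$, and consider the finite region

$$\Omega=\{(j,n):1\le j\le N,\ -T-\ell(N-j)\le n\le0\}.$$

Suppose that numbers $0<\rho_j\le1$ satisfy

$$E_i\equiv C_1\sum_{j=1}^iA_{ji}\,\rho_j(\rho_j+\bar\rho_j)\le\rho_i\qquad(i\le N), \tag{14}$$

with $C_1$ a sufficiently large constant. We claim that

$$|Y_n^j|\le\rho_j\ \text{ on }\Omega\quad\Longrightarrow\quad|y_0^N-\bar y_0^N-Y_0^N|\le E_N+C\theta^T. \tag{15}$$

Indeed, $e=y-\bar y$ satisfies the equation for $Y$ with additional source terms. The terms produced at $(j,n)$ act on sites $j$ and $j+1$ at time $n+1$, and they are at most $C|e_n^j|(|e_n^j|+\bar\rho_j)$. Let $\tilde e$ solve the same equation with the terms produced outside $\Omega$ deleted.

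If $|\tilde e^j|\le2\rho_j$ at all earlier points of $\Omega$, then Eq. (10) and $A_{j+1,i}\le CA_{ji}$ give $|\tilde e_n^i-Y_n^i|\le E_i$. Thus $|\tilde e_n^i|\le2\rho_i$ for $(i,n)\in\Omega$, and by induction on time both bounds hold throughout $\Omega$. In $\Omega$, $e$ and $\tilde e$ obey the same rule except at the earliest point of each site, where they differ by at most $C$. By Eq. (7),

$$|e_0^N-\tilde e_0^N|\le C\sum_jB^{N-j}\theta^{T+\ell(N-j)}\le2C\theta^T,$$

which proves Eq. (15).

Now take $\bar\xi=0$, and let $v_i$ be the RMS of $Y^i$:

$$v_i^2=\sigma^2\sum_{j=1}^i\sum_n\phi_{ji}(n)^2.$$

We have $v_1\ge\sigma$ and $v_i\le C(v_{i-1}+\sigma)$. Suppose that, for some $\eta>0$ and all $1\le j\le i\le N$,

$$v_j\le Ce^{-4\eta(i-j)}v_i,\qquad A_{ji}v_j\le Ce^{\eta(i-j)}v_i. \tag{16}$$

Then

$$\big\langle(y_0^N-Y_0^N)^2\big\rangle^{1/2}\le Cv_N^{4/3}, \tag{17}$$

where $\langle\cdot\rangle$ is the ensemble average.

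To see this, we may assume that $v=v_N$ is small. Take $T=\lceil1/v\rceil$ and $\rho_j=v^{-1/3}v_je^{\eta(N-j)}$. By Eq. (16), $\rho_j\le Cv^{2/3}e^{-3\eta(N-j)}$ and $E_i\le Cv^{1/3}v_i\le\rho_i$. Hoeffding's inequality bounds the probability of $|Y_n^j|>\rho_j$ by $2\exp(-cv^{-2/3}e^{2\eta(N-j)})$. The sum of these bounds over $\Omega$ is $O(v^8)$. The fourth moment of $y_0^N-Y_0^N$ is bounded, so this exceptional event contributes $O(v^2)$ to Eq. (17). On its complement, Eq. (15) applies.

Next we construct sufficiently many boundary values that satisfy Eq. (16). Take $\mu$ nearly attaining the infimum (3), put $\chi=\max\{\lambda_+,\lambda_-\}$, and let $0<\nu<\chi/18$. If $\lambda_+\ne\lambda_-$, we also require $2\nu<|\lambda_+-\lambda_-|$.

Katok's horseshoe construction [14] provides an arbitrarily short interval $J$ meeting $K$, an integer $m$, and at least $e^{(h-\nu)m}$ inverse branches of $g^m$ that map $J$ into itself. On each branch, $|\log G_{0m}^\pm-m\lambda_\pm|\le\nu m$. Let $J_N$ be the union of the images of $J$ under all compositions of $\lceil N/m\rceil$ branches. Then

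$$|J_N|\ge c\,e^{-(\lambda_+-h+2\nu)N}. \tag{18}$$

For $x^0\in J_N$ and $j\le i\le N$,

$$|\log G_{ji}^\pm-(i-j)\lambda_\pm|\le\nu(i-j)+C.$$

If one of the two gains has the smaller exponent, it never exceeds a constant times the other. Whether or not the exponents are equal, we therefore have $\Gamma_{ki}\ge ce^{(\chi-\nu)(i-j)}\Gamma_{kj}$ for $k\le j\le i$. Using Eq. (11) and $i-k+1\le(i-j+1)(j-k+1)$, we get

$$v_i\ge ce^{(\chi-2\nu)(i-j)}v_j,\qquad A_{ji}\le Ce^{(\chi+2\nu)(i-j)}.$$

This is Eq. (16) with $\eta=4\nu$.

Choose $N_0=(\chi-2\nu)^{-1}\log(\delta/\sigma)+O(1)$ so that $v_{N_0}\ge2\delta$ on $J_{N_0}$. At the first site $N$ with $v_N\ge2\delta$ we have $v_N\le C\delta$. Equation (17) then gives $R_N\ge2\delta-C\delta^{4/3}\ge\delta$ for small $\delta$. By Eq. (18), these boundary values have total length at least

$$c\,(\sigma/\delta)^{(\lambda_+-h+2\nu)/(\chi-2\nu)}.$$

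This exponent can be made arbitrarily close to $\gamma$, and (I) is proved.

We turn to (II), the survival of the oscillation. Let $K_f$ be the non-attracted set of $f$. As $\epsilon\to1$, $g$ tends to $f$ in $C^1$ and $\kappa\to0$. Hence (H1)–(H3) hold, $K$ lies in an arbitrarily small neighborhood of $K_f$, and $G^+_{ji}\ge ce^{5\eta(i-j)}$ for patterns near $K_f$, with $c$ and $\eta$ independent of $\epsilon$. Moreover, at every frequency,

$$|H_{ji}(\omega)|=G_{ji}^+\,e^{O((1-\epsilon)(i-j))}.$$

Since $v_i\ge v_j\min_\omega|H_{ji}|$, Eq. (16) holds for all such patterns, uniformly for $\epsilon$ near 1. So does Eq. (17), whose derivation did not use Eq. (11).

By compactness, the neighborhood of fixed radius around any point of $K_f$ contains two closed intervals of different phases, taken from a finite list. Pull these back by the inverse branches of $f$. Bounded distortion shows that, for $x\in K_f$ and small $v$, the interval $[x-v,x+v]$ contains two intervals of different phases and of length at least $c_2v$. For $v\ge\delta$, boundedly many iterations are involved, so all these intervals lie in one compact subset $Q_\delta$ of the basin.

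Let $N$ be the first site with $v=v_N\ge\delta$. Suppose that the pattern stays near $K_f$ up to $N$, and that $x_*^N$ is within $\delta$ of some $x\in K_f$. The variable $Y_0^N/v$ is a sum of independent terms with coefficients $\sigma\phi_{jN}(n)/v$. For fixed $\epsilon$, these are $O(N^{-1/4})$ for $j\le N/2$ by Eq. (11), and exponentially small for $j>N/2$ by Eqs. (10) and (16). As $\sigma\to0$, $N$ tends to infinity uniformly, and the Berry–Esseen theorem makes $Y_0^N/v$ uniformly close to a standard Gaussian.

Thus $x_*^N+Y_0^N$ falls in the middle third of each of the two intervals with probability at least $2p_0$, where $p_0>0$ depends only on $c_2$. By Eq. (17), the probability that $|y_0^N-Y_0^N|>c_2v/3$ is at most $Cv^{2/3}$. We fix $\delta$, independently of $\epsilon$, so that this is below $p_0$. Then $x_0^N$ lies in each interval with probability at least $p_0$.

Now follow the flow along $X_k=x_k^{N+k}$. Equation (1) gives

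$$|X_{k+1}-f(X_k)|\le C(1-\epsilon+\sigma).$$

If $1-\epsilon$ and $\sigma$ are small, every such sequence starting in $Q_\delta$ eventually stays within $\Delta/4$ of the cycle of $f$, in the phase of $X_0$. Here $\Delta$ is the least distance between points of the cycle. Every sufficiently distant site therefore takes values in two sets at least $\Delta/2$ apart, each with probability at least $p_0$. Its RMS is at least $p_0\Delta/2$.

This argument applies to every $x^0\in K$. It also applies on $J_{N_0}$ once $N_0$ is increased by a large constant, which brings $x_*^N$ close to $K$. Together with Eq. (18) and the upper bound in (I), this proves (II).

We now discuss the logistic map $f(x)=1-ax^2$ with $a<2$, writing $\alpha=(1-\epsilon)a$ and $\beta=\epsilon a$. Here *the inequality $\gamma<1-D$ is strict whenever $g^3(0)\ge0$*. Indeed,

$$\lambda_--\lambda_+=\int\log\frac{1+2\alpha x}{1-2\alpha x}\,d\mu,$$

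and the integrand is odd and increasing. Since $g(x)>-|x|$, a negative minimum of the support of $\mu$ must be the image of a positive point, and so is at least $g^2(0)$. Negative points of the support therefore have images at least $g^3(0)\ge0$. Hence every negative point is preceded by a positive point of larger modulus, and the integral is positive. Taking the measure with $h=D\lambda_+$ in Eq. (3) proves the assertion.

For example, let $1.75<a<1.754$. Then $f$ has an attracting 3-cycle, $f^3(0)>0$, and $K_f$ is a Cantor set of positive entropy in which the preimages of the fixed point are dense [15]. Near that fixed point, attracted points $x$ and $f(x)$ have different phases, so (II) applies. At strong coupling, the boundary values that give a downstream oscillation of order one for all weak noises form exactly the Cantor set $K$, and $\gamma<1-D$. This establishes the fractal BCD proposed in Ref. [6].

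The period-4 example of Ref. [6] is of a different kind. There $\alpha=0.16056$ and $\beta=1.63944$, and all the numbers below follow from elementary arithmetic. The critical orbit is

$$0\to0.8766\to-0.2717\to0.7810\to-0.0001.$$

Both four-step gains are below $1/2$ on $|x|\le0.01$, so there is an AS cycle of period 4. The only fixed point is $x_F=0.5177$. The only 2-cycle satisfies $p+q=1/(\beta-\alpha)$ and $p+q+a(p^2+q^2)=2$, which gives $p=0.84150$ and $q=-0.16531$.

The whole interval $(q,-q)$ is attracted to the 4-cycle, and every orbit either enters this interval or lands on $x_F$ or the 2-cycle [16]. Thus $K$ is countable, $D=0$, and there is no topological chaos, contrary to the explanation given for this example in Ref. [6].

At $x_F$ the gains are $e^{\lambda_+}=1.455$ and $e^{\lambda_-}=2.036$, so $\lambda_+/\lambda_-=0.528$. On the 2-cycle,

$$e^{2\lambda_\pm}=\frac{4\beta^2|pq|}{(1\pm2\alpha p)(1\pm2\alpha q)},\qquad e^{2\lambda_+}=1.2434,\quad e^{2\lambda_-}=1.9461.$$

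These orbits carry the only ergodic measures on $K$, and both are repelling, so (H2) holds. Equation (3) gives $\gamma=\log1.2434/\log1.9461=0.327$, whereas $1-D=1$. From here on, $\lambda_\pm$ refer to the 2-cycle.

To prove the lower bound in (III), we show that the alternating mode changes the downstream phase. Noiseless solutions of the form $x_n^i=s_i+(-1)^{n-i}d_i$ obey a planar spatial map $F:(s,d)\mapsto(s',d')$, given by

$$s'+\alpha(s'^2+d'^2)=1-\beta(s^2+d^2),\qquad(1-2\alpha s')\,d'=-2\beta sd. \tag{19}$$

The point $(q,0)$ is fixed by $F^2$, with multipliers of modulus $e^{2\lambda_\pm}$. By Hartman's theorem [17], $F^2$ is linear in suitable $C^1$ coordinates near this point. Averaging the coordinate change over the symmetry $d\to-d$ makes the fast coordinate odd in $d$. Let $\mathcal W$ be the strong unstable curve, obtained by iterating the fast axis. We first show that *some point of $\mathcal W$ is attracted to the steady 4-cycle*.

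Suppose $0\le s-q\le d^2$ and $|d|\le0.06$. Subtracting the equations of the 2-cycle from Eq. (19) gives

$$(p-s')[1+\alpha(p+s')]=\beta(s^2-q^2+d^2)+\alpha d'^2,$$
$$(s''-q)[1+\alpha(s''+q)]=\beta(p^2-s'^2-d'^2)-\alpha d''^2.$$

The first step yields $0.836\le s'\le p$, $\ 0.72\le|d'/d|\le0.75$, and $0.92d^2\le p-s'\le1.37d^2$. The second yields

$$1.87\le|d''/d|\le1.98,\qquad0\le s''-q\le3.2d^2\le d''^2.$$

Near $(q,0)$, $\mathcal W$ is the limit of the iterates of the segment $s=q$. It therefore lies in the region $0\le s-q\le d^2$, and it continues inside this region until $|d|=0.11$.

On the other hand, $F(0,t)=(g(t),0)$. For $0.34\le t\le0.35$ we have $0.13<g^2(t)<0.16$, so these points are attracted to the 4-cycle. We pull this segment back. In the variables $u_\pm=s\pm d$, the inverse of $F$ is explicit:

$$\beta u_\pm^2=1-u'_\pm-\alpha(u'_\mp)^2. \tag{20}$$

Starting from $(u_+,u_-)=(t,-t)$ and choosing the signs shown, we obtain the following enclosures.

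| Steps back | $u_+$ | $u_-$ | $(u_+,u_-)$ at $t=0.34$ |
|---|---|---|---|
| 1 | $[0.6200,\,0.6256]$ | $[0.8977,\,0.9009]$ | $(0.62550,\,0.89779)$ |
| 2 | $[-0.391,\,-0.385]$ | $[0.148,\,0.158]$ | $(-0.38664,\,0.15500)$ |
| 3 | $[0.9177,\,0.9200]$ | $[0.706,\,0.711]$ | $(0.91839,\,0.70766)$ |
| 4 | $[-0.038,\,0.038]$ | $[-0.312,\,-0.305]$ | $(\pm0.0271,\,-0.3094)$ |
| 5 | $[0.759,\,0.790]$ | $[0.892,\,0.895]$ | $(0.7643,\,0.8936)$, $(0.7856,\,0.8936)$ |
| 6 | $[-0.263,\,-0.222]$ | $[-0.098,\,-0.054]$ | $(-0.256,\,-0.088)$, $(-0.229,\,-0.067)$ |

At step 4, the right side of Eq. (20) for $u_+$ equals $0.0012$ at $t=0.34$. It equals $-0.0004$ at $t=0.35$, where step 3 gives $(0.91965,\,0.70912)$. We increase $t$ from $0.34$ to the first zero and then return with the opposite sign of $u_+$.

After step 6 this gives a connected arc in the strip $-0.11<d<-0.06$. One end has $s-q=-0.0065<0$, and the other has $s-q=0.017>d^2$. The arc must therefore cross $\mathcal W$, as required.

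Iterating the crossing point backward, we find an attracted point $w\in\mathcal W$ such that $w$ and $F^2w$ lie within a small distance $\bar\rho$ of $(q,0)$. Their phases differ, because $L=4$. Both outcomes are robust. By (H1), an input signal uniformly close to that of $w$ or $F^2w$ remains close to its orbit for any fixed number of sites. Once it is near the 4-cycle, Eq. (12) keeps it there for all weak noise.

It remains to show that the noise produces both signals with appreciable probability. Fix a small $\tau_0>0$. Let $k$ be the least integer with $\tau_0\sigma e^{2k\lambda_-}\ge1$, and put $N=2k+1$. Since $1/\lambda_-<3.01$, we have $M-N\to\infty$. Consider the boundary values near $p$ with

$$|g(x^0)-q|\le c_3e^{-2k\lambda_+}, \tag{21}$$

where $c_3$ is small. They fill an interval of length $\asymp\sigma^\gamma$.

A forcing $\bar\xi_n^1=\tau(-1)^{n-1}$ at the first site gives $d_1=\sigma\tau/(1-2\alpha s_1)$ and $s_1=g(x^0)+O(\sigma^2)$. In the linearizing coordinates, we can choose $|\tau|\le\tau_0$ so that the fast coordinate at site $N$ equals that of $w$, or that of $F^2w$. The slow coordinate there is $O(c_3)+o(1)$. Along the way, $|\bar y^j|\le\bar\rho_j=C\bar\rho\,e^{-\lambda_+(N-j)}$.

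Now tilt the distribution of each $\xi_n^1$ by the factor $1+\tau(-1)^{n-1}\xi_n^1$, which gives it the mean $\bar\xi_n^1$. Take

$$\rho_j=N^{-1/5}e^{-(\lambda_--\lambda_+/2)(N-j)}.$$

Since $\Gamma_{ji}\asymp e^{\lambda_-(i-j)}$, we have $E_i\le C(\bar\rho+N^{-1/5})\rho_i$. Thus Eq. (14) holds if $\bar\rho$ was chosen small. Equation (11) gives $v_j\le C\sigma j^{-1/4}e^{\lambda_-j}$, and hence $\rho_j/v_j\ge cN^{1/20}$.

We apply Hoeffding's inequality and Eq. (15), with $T=N$, at each time in $[-\ell M,0]$. With tilted probability tending to one, $y^N-\bar y^N=o(1)$ throughout this window. By Eq. (7), earlier values of the signal or of the noise affect $x_0^M$ by only $O(2^{-M})$. It is therefore enough to tilt the $\ell M+1$ noise variables in the window. With tilted probability at least $1/2$, $x_0^M$ then lies within $\Delta/4$ of the selected point of the 4-cycle, where $\Delta$ now refers to this cycle.

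The likelihood ratio has second moment $(1+\tau^2)^{\ell M+1}$. By the Cauchy–Schwarz inequality, each of the two phases has true probability at least $\tfrac14(1+\tau_0^2)^{-\ell M-1}$. Hence $R_M\ge c\,\sigma^{b\ell\tau_0^2}$ on the whole interval (21). As $\tau_0$ is arbitrary, (III) follows.

In conclusion, the size of the set of boundary values that generate NSS is governed by the exponent (3). Its numerator is the rate at which long spatial transients become rare, and its denominator is the rate at which they amplify noise. The first involves only static disturbances, while the second can be dominated by alternating ones. For this reason the dimension of the basin boundary does not determine the BCD. In the period-4 example, noise makes the downstream phase uncertain over a range of boundary values of order $\sigma^{0.327}$, far wider than the noise itself.

The generation law (I) holds under (H1)–(H3) alone, and it bounds the downstream response from above. Survival with the same exponent has been proved in two settings: to infinite distance at sufficiently strong coupling, and to logarithmic distance in the period-4 example, where the amplitude is controlled up to a factor $\sigma^{o(1)}$. Whether it holds for every lattice satisfying (H1)–(H3) remains open.
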